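\documentclass[11pt,letterpaper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{a4wide}
\usepackage[colorlinks=true,linkcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{thmI}{Theorem}
\renewcommand{\thethmI}{\Roman{thmI}}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{const}[thm]{Construction}

\newcommand{\D}{\mathbb D}
\newcommand{\N}{\mathbb N}
\newcommand{\PP}{\mathbb P}
\newcommand{\Cov}{\textup{Cov}}
\newcommand{\UCov}{\textup{UCov}}
\newcommand{\et}{\textup{\'et}}
\newcommand{\adm}{\textup{adm}}
\newcommand{\oc}{\textup{oc}}
\newcommand{\ga}{\textup{ga}}
\newcommand{\dJ}{\textup{dJ}}

\begin{document}
\title[Geometric Coverings]{Geometric Coverings Of Rigid Spaces Need Not Be Locally Constant}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
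Let $X$ be a connected affinoid or quasi-projective rigid space of positive
dimension over an algebraically closed field of positive residue
characteristic. We construct a geometric covering of $X$, in the sense of
Achinger--Lara--Youcis, which cannot be obtained from finite \'etale
coverings by disjoint unions, compositions, quotients and \'etale descent.
We deduce that the geometric arc fundamental group does not classify
pro-\'etale local systems of sets. For affinoids we also separate the
admissible and the \'etale variants of the de Jong fundamental group.
\end{abstract}

\maketitle

\section*{Introduction}

Let $X$ be a noetherian scheme. B.~Bhatt and P.~Scholze showed in
\cite[\S7.3]{BS15} that the infinite coverings of $X$ have two
descriptions, one by a lifting property and one by local triviality:
\[
\fbox{\begin{tabular}{c}
\'etale $X$-schemes satisfying the\\ valuative criterion of properness
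\end{tabular}}
\Longleftrightarrow
\fbox{\begin{tabular}{c}
locally constant sheaves of sets\\ in the pro-\'etale topology
\end{tabular}}
\]

Both sides have counterparts when $X$ is a rigid analytic space. Call a map
\emph{split} if it is a disjoint union of finite \'etale coverings. In
\cite{dJ95}, A.~J.~de Jong studied the maps which are split locally in the
Berkovich, or overconvergent, topology. These are not closed under
composition or disjoint union. P.~Achinger, M.~Lara and A.~Youcis enlarged
the class in two ways:
\begin{itemize}
\item In \cite{ALY23} they defined the \emph{geometric coverings} by a
valuative criterion for arcs. These are closed under composition and
disjoint union, and they satisfy \'etale descent. Their category $\Cov_X$
defines the \emph{geometric arc fundamental group} $\pi_1^{\ga}(X,\bar x)$.
\item In \cite{ALY22} they studied the categories $\Cov^\tau_X$ of maps
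which are split locally in the overconvergent, the admissible or the
\'etale topology ($\tau=\oc,\adm,\et$). They identified $\Cov_X^{\et}$ with
the category of locally constant sheaves in Scholze's pro-\'etale topology.
\end{itemize}
Let $\UCov_X^\tau$ consist of the disjoint unions of objects of
$\Cov_X^\tau$. For connected $X$, the inclusions
\begin{equation}\label{chain}
\UCov_X^{\oc}\subseteq\UCov_X^{\adm}\subseteq\UCov_X^{\et}\subseteq\Cov_X
\end{equation}
correspond to comparison maps of topological groups
\begin{equation}\label{groups}
\pi_1^{\ga}(X,\bar x)\longrightarrow\pi_1^{\dJ,\et}(X,\bar x)
\longrightarrow\pi_1^{\dJ,\adm}(X,\bar x)\longrightarrow\pi_1^{\dJ}(X,\bar x).
\end{equation}

The first inclusion can be strict. This answers a question of de Jong, and
was shown in \cite{ALY22} in characteristic $p$ and by S.~Gaulhiac
\cite{Gau} in mixed characteristic. As far as we know, the other two
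inclusions have remained undecided. Equality in the last one would be the
rigid analytic form of the equivalence of Bhatt and Scholze. We show that
it fails, and that closing de Jong's class under the missing operations
does not repair it.

Let the class of \emph{elementary coverings} be the smallest class of
geometric coverings which contains the finite \'etale maps and is closed
under base change, disjoint unions, open and closed subspaces, composition,
quotients and \'etale descent (cf.~\ref{elementary}). It contains
$\UCov_X^{\et}$ for every $X$. Let $K$ be a complete, algebraically closed,
nontrivially valued non-archimedean field of residue characteristic $p>0$.
The characteristic of $K$ may be $0$ or $p$.

\begin{thmI}\label{thmI}{\rm(cf.~\ref{elementary is complete} and
\ref{main})}
Let $X$ be a connected rigid space over $K$ with a nonconstant map to a
projective space. Then $X$ has a connected geometric covering which is not
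elementary. In particular, this covering is not locally constant in the
pro-\'etale topology, and
\[\pi_1^{\ga}(X,\bar x)\longrightarrow\pi_1^{\dJ,\et}(X,\bar x)\]
is not an isomorphism.
\end{thmI}

This applies to all connected affinoid or quasi-projective spaces of
positive dimension. The same construction decides the middle inclusion.

\begin{thmI}\label{thmII}{\rm(cf.~\ref{strict})}
Let $X$ be a connected rigid space over $K$ with a nonconstant bounded
analytic function, for example a connected affinoid of positive dimension.
Then all three inclusions in \eqref{chain} are strict, and none of the maps
in \eqref{groups} is an isomorphism.
\end{thmI}

On a disc the examples are explicit. Wild ramification allows two sheets of
an \'etale covering to be joined over an arbitrarily small disc. We take
infinitely many trivial sheets and join the $n$-th to the next one in the
$n$-th residue class. An arc passes through at most two residue classes, so
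the valuative criterion holds. A continuous path can visit all of them in
turn, like the loop running through all circles of the Hawaiian earring,
and it then has a lift without a limit. We prove that this never happens
for an elementary covering.

The idea of linking finite coverings into an infinite chain is taken from
the example in \cite{ALY22}. Our links are built from Abhyankar's map
$u\mapsto u^q+u^{-1}$ and the Artin--Schreier map. To leave the affinoid
case we pull back the Gross--Hopkins covering, as in the work of S.~Howe
\cite{How25}.

\subsection*{Notation and conventions.}
Rigid spaces are taut adic spaces locally of finite type over the base
field, which is $K$ unless stated otherwise. We write $|X|$ for the
topological space of the associated Berkovich space; its points are the
rank one points of $X$. All paths are taken in $|X|$. \emph{\'Etale} and
\emph{smooth} have their rigid analytic meaning. The maps which are \'etale
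and partially proper correspond to the separated \'etale maps of Berkovich
spaces (cf.~\cite[\S8.3]{Hub96}).

We write $\Delta=\{|t|\le1\}$. The supremum norm of the closed disc with
centre $b$ and radius $s$ is denoted by $\zeta_{b,s}$, and
$\eta=\zeta_{0,1}$. A \emph{residue class} is an open disc of radius $1$ in
$\Delta$. There are infinitely many, and every neighborhood of $\eta$ in
$|\Delta|$ contains almost all of them.

An \emph{arc} is a continuous injective map from $[0,1]$. Following
\cite{ALY23}, a map $Y\to X$ is a \emph{geometric covering} if it is
\'etale and partially proper and satisfies the following criterion. For
every non-archimedean extension $L/K$, every smooth separated $L$-curve $C$
mapping to $X$, and every arc $i\colon[0,1]\to|C|$, each continuous lift of
$i|_{[0,1)}$ to $|Y_C|$ extends uniquely to a continuous lift of $i$. We
use the following results of \cite{ALY23}.
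\begin{itemize}
\item[(G1)] Finite \'etale maps are geometric coverings. Geometric
coverings are stable under base change, composition, disjoint unions and
passage to open and closed subspaces, and the notion is \'etale local on
the target. A morphism between geometric coverings of $X$ is a geometric
covering. A nonempty geometric covering of a connected space is surjective.
\item[(G2)] If $Y\to C$ is a geometric covering of a smooth separated
curve, then every arc in $|C|$ lifts to $|Y|$, with any prescribed lift of
its initial point.
\end{itemize}

\section{Two Sheets Can Be Joined Over A Small Disc}

Fix $R\in|K^\times|$ with $R\ge1$, and put $\D=\{|t|\le R\}$.

\begin{lem}\label{link}
Let $b\in\Delta(K)$, let $r\in|K^\times|$ with $r<1$, and put
$B=\{|t-b|\le r\}$. There are a finite \'etale covering $Z\to\D$, two
sections $\rho^1,\rho^2\colon\D\setminus B\to Z$ with disjoint images, and
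a point $z\in|Z|$ above $\zeta_{b,r}$, such that
\[\lim_{s\downarrow r}\rho^1(\zeta_{b,s})=z=
\lim_{s\downarrow r}\rho^2(\zeta_{b,s}).\]
\end{lem}

\begin{proof}
Choose $\gamma\in K$ with $|\gamma|=r$, and put $\Lambda=R/r>1$. Let $q>1$
be a power of $p$ with $|q|\Lambda^2<1$. Define a finite map from the
projective $w$-line to the projective $t$-line by
\[t-b=\gamma\,(u^q+u^{-1}),\qquad u=w^q-w,\]
and let $Z$ be the preimage of $\D$. Then
$Z=\{\Lambda^{-1}\le|u|\le\Lambda^{1/q}\}$. On $Z$ we have
\[|qu^{q+1}|\le|q|\Lambda^2<1,\qquad|qw^{q-1}|\le|q|\Lambda<1.\]
Hence $dt/du=\gamma u^{-2}(qu^{q+1}-1)$ and $du/dw=qw^{q-1}-1$ are units,
and $Z\to\D$ is finite \'etale.

Let $\omega\in\{0,1\}$. The function $u$ maps $\{|w-\omega|<1\}$
isomorphically onto the open unit disc and sends $\omega$ to $0$. The same
is then true of
\[\frac{\gamma}{t-b}=\frac{u}{1+u^{q+1}}.\]
The inverse maps for $\omega=0,1$ give two disjoint sections over
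$\D\setminus B$. An isomorphism of open unit discs preserves radii, so these
sections send $\zeta_{b,s}$ to the points $\zeta_{\omega,r/s}$ of the
$w$-line. As $s\downarrow r$, both tend to $z=\zeta_{0,1}=\zeta_{1,1}$.
\end{proof}

\begin{const}\label{construction}
Suppose we are given:
\begin{itemize}
\item a finite \'etale covering $W\to\D$ and a point $y\in|W|$ above $\eta$;
\item pairwise disjoint open discs $D_n$ $(n\in\N)$, with $D_n$ contained
in a residue class $O_n$;
\item sections $\sigma_n^1,\sigma_n^2\colon O_n\to W$ which both tend to
$y$ at the boundary point $\eta$ of $O_n$.
\end{itemize}
The $O_n$ need not be distinct. Choose closed discs
$B_n=\{|t-b_n|\le r_n\}\subset D_n$, and let $Z_n,\rho^i_n,z_n$ be given by
\ref{link}. Let $W_n$ $(n\in\N)$ be copies of $W$, and let $y_n\in|W_n|$ be
the copy of $y$. We regard $\sigma_n^1$ as a section of $W_n$ and
$\sigma_n^2$ as a section of $W_{n+1}$.

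For a subset $J\subseteq\N$ we put, as Berkovich spaces,
\[
E_J=\coprod_{n\in\N}W_n\setminus\bigcup_{n\in J,\ i=1,2}\sigma_n^i(B_n),
\qquad
Z_n^\circ=Z_n\setminus\bigcup_{i=1,2}\rho_n^i(\D\setminus D_n).
\]
These are open subspaces, because only finitely many compact sets are
removed from each $W_n$ or $Z_n$. Let $Y_J$ be obtained by gluing $E_J$ and
the $Z_n^\circ$ $(n\in J)$ along the identifications of open annuli
\[\sigma_n^i(x)=\rho_n^i(x)\qquad(x\in D_n\setminus B_n,\ i=1,2).\]
The map $Y_J\to\D$ is \'etale in the sense of Berkovich. We call $Y=Y_\N$
the \emph{chain} attached to the given data.
\end{const}

Let $Z_n^\flat$ be the complement of the two sections $\rho^i_n$ in
$Z_n|_{\D\setminus B_n}$. It is finite \'etale over $\D\setminus B_n$. Put
$\Sigma_J=|\D|\setminus\bigcup_{m\notin J}|D_m|$.

\begin{lem}\label{structure}
\begin{enumerate}
\item If $J$ contains no two consecutive integers, then $Y_J\to\D$ is split.
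\item The preimage of $\Sigma_J$ in $Y$ is covered by pairwise disjoint open
subspaces $Y^J$ and $Z_m^\flat$ $(m\notin J)$. Here $Y^J$ is also an open
subspace of $Y_J$ which contains the preimage of $\Sigma_J$ in $Y_J$.
\item The space $Y$ is Hausdorff, and $Y\to\D$ is \'etale and partially
proper.
\end{enumerate}
\end{lem}

\begin{proof}
In (1), $Y_J$ is the disjoint union of the untouched copies of $W$ and, for
each $n\in J$, of a piece made from $W_n$, $W_{n+1}$ and $Z_n$. Over
$\D\setminus B_n$ this piece is $W_n\amalg W_{n+1}\amalg Z_n^\flat$. Over
$D_n$ it is the disjoint union of $Z_n$ and the complement of two sections
in $W_n\amalg W_{n+1}$. Thus it is finite \'etale over $\D$.

For (2), let $Y^J$ be the union of $E_\N$ and the $Z_n^\circ$ with $n\in J$.
This is the complement in $Y_J$ of the sets $\sigma_m^i(B_m)$, $m\notin J$,
and none of these meets the preimage of $\Sigma_J$. If $m\notin J$, then
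every point of $Z_m^\circ$ above $\Sigma_J$ lies in $Z_m^\flat$, and
$Z_m^\flat$ does not meet the annuli used for the gluing.

Every point of $|\D|$ lies in some $\Sigma_{\{n\}}$. By (1) and (2), its
fibre is contained in an open subspace of $Y$ which is Hausdorff and
separated over $\D$. Hence $Y$ is Hausdorff and separated over $\D$, which
gives (3).
\end{proof}

Let $I_n=\{\zeta_{b_n,s}:r_n\le s\le1\}$ be the segment from $\eta$ to the
boundary of $B_n$.

\begin{lem}\label{paths}
There is a path $\lambda_n$ in $|Y|$ from $y_n$ to $y_{n+1}$ whose
projection runs once down $I_n$ and once back.
\end{lem}

\begin{proof}
The segment $I_n$ meets no $D_m$ with $m\ne n$, since otherwise $b_n$ would
lie in $D_m$. Start at $y_n$ and follow $\sigma_n^1(\zeta_{b_n,s})$ as $s$
decreases from $1$ to $r_n$. For $s$ near $r_n$ this point is
$\rho_n^1(\zeta_{b_n,s})$, so it tends to $z_n\in|Z_n^\circ|$. Return along
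$\rho_n^2$ and then along $\sigma_n^2$, which tends to $y_{n+1}$.
\end{proof}

\section{Elementary Coverings Lift Wandering Paths}

\begin{defn}\label{elementary}
The class of \emph{elementary coverings} is the smallest class $\mathcal E$
of geometric coverings such that:
\begin{enumerate}
\item finite \'etale maps belong to $\mathcal E$;
\item $\mathcal E$ is stable under base change, under disjoint unions of
sources, and under passage to open and closed subspaces of the source;
\item $\mathcal E$ is stable under composition;
\item if $Y'\to Y$ is a surjective morphism of geometric coverings of $X$,
and $Y'\to X$ belongs to $\mathcal E$, then so does $Y\to X$;
\item a geometric covering belongs to $\mathcal E$ if its pullbacks to the
members of an \'etale cover do.
\end{enumerate}
\end{defn}

By (1), (2) and (5), every object of $\UCov_X^{\et}$ is elementary.

\begin{defn}
Let $C$ be a separated rigid space with an \'etale map
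$\pi\colon C\to\Delta$. A path $\beta\colon[0,1]\to|C|$ is \emph{wandering}
if $\alpha=\pi\circ\beta$ has the following properties:
\begin{itemize}
\item $\alpha(1)=\eta$;
\item there is a sequence $0=s_0<s_1<\cdots$ tending to $1$ such that
$\alpha$ is injective on each $[s_i,s_{i+1}]$;
\item for each residue class $O$, we have $\alpha(s)\notin|O|$ for $s$
close to $1$.
\end{itemize}
A geometric covering $Y\to X$ is \emph{complete} if, for every such $C$,
every map $C\to X$ and every wandering path $\beta$ in $|C|$, each
continuous lift of $\beta|_{[0,1)}$ to $|Y_C|$ extends continuously to
$[0,1]$.
\end{defn}

A final segment of a wandering path is again wandering, and the extension
problem depends only on a final segment.

\begin{lem}\label{finite}
Let $V\to U$ be a finite map, and let $\beta\colon[0,1]\to|U|$ be any path.
Then every continuous lift $j$ of $\beta|_{[0,1)}$ to $|V|$ extends
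continuously to $[0,1]$.
\end{lem}

\begin{proof}
The map $|V|\to|U|$ is proper. Hence the closures of the sets $j([s,1))$
form a decreasing family of compact connected Hausdorff spaces. Their
intersection is nonempty and connected, and it lies in the finite fibre
above $\beta(1)$. It is therefore a single point, which is the limit of $j$.
\end{proof}

An affinoid open containing a point is in general not a neighborhood of
that point in the Berkovich space. The third condition on a wandering path
removes this difficulty.

\begin{lem}\label{tail}
Let $\beta$ be a wandering path in $|C|$, and let $U\subseteq C$ be an
affinoid open containing $v=\beta(1)$. Then $\beta(s)\in|U|$ for $s$ close
to $1$.
\end{lem}

\begin{proof}
The fibre of $\pi$ above $\eta$ consists of rank one points, and it meets
each quasi-compact open in a finite set. Choose a quasi-compact open
$N\subseteq C$ such that $|N|$ is a neighborhood of $v$ in $|C|$ and $v$ is
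the only point of $N$ above $\eta$.

For a finite set $F\subset\Delta(K)$, let $A_F\subseteq\Delta$ be the
affinoid defined by $|t-a|=1$ for all $a\in F$. The intersection of all
$A_F$ in the adic space $\Delta$ is $\{\eta\}$. Thus the quasi-compact opens
$N\cap\pi^{-1}(A_F)$ have intersection $\{v\}\subseteq U$. Since
$N\setminus U$ is compact in the constructible topology, there is an $F$
with $N\cap\pi^{-1}(A_F)\subseteq U$. For $s$ close to $1$ we have
$\beta(s)\in|N|$ by continuity. We also have $\pi(\beta(s))\in|A_F|$,
because $|A_F|$ is the complement of finitely many residue classes.
\end{proof}

\begin{thm}\label{elementary is complete}
Every elementary covering is complete.
\end{thm}

\begin{proof}
We check that the complete coverings satisfy the five conditions of
\ref{elementary}. Condition (1) follows from \ref{finite}. Condition (2)
follows from the definition and the connectedness of $[0,1)$. For the rest,
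fix a map $C\to X$ and a wandering path $\beta$ in $|C|$.

For (3), let $Y'\to Y$ and $Y\to X$ be complete, and let $j$ lift
$\beta|_{[0,1)}$ to $|Y'_C|$. The image of $j$ in $|Y_C|$ extends to a path
$\beta'$. The space $Y_C$ is separated and \'etale over $\Delta$, and
$\beta'$ is wandering because it has the same projection to $|\Delta|$ as
$\beta$. So $j$ extends, by the completeness of $Y'\to Y$ applied to
$Y_C\to Y$.

For (4), let $j$ lift $\beta|_{[0,1)}$ to $|Y_C|$. Each
$j|_{[s_i,s_{i+1}]}$ is an arc, and $Y'_C\to Y_C$ is a surjective geometric
covering of a smooth separated curve. By (G2) we can lift these arcs one
after the other, and we obtain a lift of $j$ to $|Y'_C|$. This lift extends
to $[0,1]$, hence so does $j$.

For (5), let $\{X_a\to X\}$ be an \'etale cover over which $Y$ is complete,
and let $j$ lift $\beta|_{[0,1)}$ to $|Y_C|$. Choose $a$ and a point $v'$ of
$C\times_XX_a$ above $v=\beta(1)$. By \cite[Lemma 2.2.8]{Hub96}, an open
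neighborhood of $v'$ embeds as an open subspace of a finite \'etale covering
$V_0\to U_0$, where $U_0\subseteq C$ is an affinoid open containing $v$.
The points of $V_0$ above $v$ have rank one, so they have pairwise disjoint
open neighborhoods. We take the one around $v'$ inside $C\times_XX_a$. As
$V_0\to U_0$ is closed, these neighborhoods cover the preimage of some
connected affinoid open $U\ni v$. In this way we find a surjective finite
\'etale map $V\to U$ with $V$ open in $C\times_XX_a$.

By \ref{tail} we may assume that $\beta$ lies in $|U|$. As in the proof of
(4), lift $j$ to a map $j'\colon[0,1)\to|Y_V|$. By \ref{finite}, the
projection of $j'$ to $|V|$ extends to a path, which is wandering. Since
$V\to X$ factors through $X_a$, the map $j'$ extends to $[0,1]$. Its
projection to $|Y_C|$ extends $j$.
\end{proof}

\section{Geometric Coverings Need Not Be Elementary}

\begin{lem}\label{first example}
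In \ref{construction}, take $W=\D$ and let the $D_n=O_n$ be distinct
residue classes. Then the chain $Y\to\D$ is a geometric covering. Moreover,
there are a wandering path $\alpha$ in $|\Delta|$ and a continuous lift
$\lambda$ of $\alpha|_{[0,1)}$ to $|Y|$ which has no limit at $1$.
\end{lem}

\begin{proof}
By \ref{structure}\,(3), the first assertion reduces to the valuative
criterion. Let $f\colon C\to\D_L$ be a map from a smooth separated
$L$-curve, let $i$ be an arc in $|C|$, and let $j$ lift $i|_{[0,1)}$ to
$|Y_C|$. We may assume that $C$ is connected. Let $\eta_L$ be the point
$\zeta_{0,1}$ of $\D_L$. The fibre $f^{-1}(\eta_L)$ is closed and discrete:
it is empty if $f$ is constant, and of dimension zero otherwise.

After passing to a final segment, we may therefore assume that
$f(i([0,1)))$ lies in one connected component $\Omega$ of
$|\D_L|\setminus\{\eta_L\}$. Then $f(i(1))\in\Omega\cup\{\eta_L\}$. Each
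$|D_{m,L}|$ is itself a connected component of
$|\D_L|\setminus\{\eta_L\}$. So the image of the whole arc in $|\D|$ lies in
$\Sigma_{\{n\}}$ for some $n$.

By \ref{structure}\,(2), $j$ takes values in the pullback of $Y^{\{n\}}$ or
in that of a single $Z_m^\flat$ with $m\ne n$. In the second case $j$
extends by \ref{finite}, because $Z_m^\flat$ is finite over
$\D\setminus B_m$. In the first case we view $j$ as a map to the pullback of
$Y_{\{n\}}$, which is split by \ref{structure}\,(1). There it extends by
\ref{finite}. The limit lies above $\Sigma_{\{n\}}$, hence in the pullback
of $Y^{\{n\}}$. The extension is unique since $|Y_C|$ is Hausdorff. Thus $Y$
is a geometric covering.

Now let $\lambda\colon[0,1)\to|Y|$ run through the path $\lambda_n$ of
\ref{paths} during the interval $[1-2^{-n},1-2^{-n-1}]$. Let $\alpha$ be its
projection, extended by $\alpha(1)=\eta$. Since
$I_n\subseteq|O_n|\cup\{\eta\}$ and the $O_n$ are distinct, $\alpha$ is
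continuous and wandering. The map $\lambda$ passes through the distinct
points $y_n$ of the fibre above $\eta$. This fibre is closed and discrete,
so $\lambda$ has no limit.
\end{proof}

\begin{lem}\label{disc}
Let $X$ be a connected rigid space with a nonconstant bounded function.
Then for some $R\ge1$ there are maps
\[\Delta\xrightarrow{\ \iota\ }X\xrightarrow{\ f\ }\D\]
whose composition is $t\mapsto t^e$. Here $e=1$ if $K$ has characteristic
$0$, and $e$ is a power of $p$, possibly $1$, otherwise.
\end{lem}

\begin{proof}
The given function $f_0$ is nonconstant on some irreducible component of
$X$, taken with its reduced structure. By the identity theorem it is
nonconstant on a polydisc around a smooth point of that component, and
hence on a one-dimensional disc in this polydisc. Since $K$ is perfect, on
this disc we can write $f_0=g^e$ with $e$ as stated and $dg\ne0$. Near a
point where $dg$ does not vanish, $g$ is an isomorphism between small closed
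discs. So there is a map $\iota\colon\Delta\to X$ with
$f_0\circ\iota=(a+ct)^e=a^e+c^et^e$ and $c\ne0$. Put $f=(f_0-a^e)/c^e$, and
let $R$ be a bound for $|f|$.
\end{proof}

The map $h\colon\Delta\to\Delta$, $t\mapsto t^e$, is a universal
homeomorphism. It fixes $\eta$ and permutes the residue classes. So pullback
along $h$ does not change the topology of a covering of $\Delta$, and
$h^{-1}$ preserves wandering paths.

We also need the following theorem. For every $d\ge1$, the Gross--Hopkins
period map is a surjective map $M\to\PP^d$ which belongs to
$\Cov^{\oc}_{\PP^d}$, where $M$ is the open unit polydisc of dimension $d$.
It is constructed in \cite{GH94} for any non-archimedean local field, and
$K$ contains $\mathbb Q_p$ or a field $\mathbb F_p(\!(\varpi)\!)$. For the
covering property see \cite[\S7]{dJ95} in the first case and \cite{HV23} in
the second.

\begin{thm}\label{main}
Let $X$ be a connected rigid space with a nonconstant map to some $\PP^d$.
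Then $X$ has a connected geometric covering which is not complete. This
covering is not elementary, and it does not belong to $\UCov_X^{\et}$.
\end{thm}

\begin{proof}
We first find a connected geometric covering $X'\to X$ with a nonconstant
bounded function. If $X$ has such a function, take $X'=X$. In general, let
$X'$ be a connected component of $X\times_{\PP^d}M$. By (G1), $X'\to X$ is a
surjective geometric covering. Hence $X'\to M$ is nonconstant, and one of
the coordinates of $M$ gives the required function.

Apply \ref{disc} to $X'$ to get $\iota$ and $f$, and let $Y$, $\alpha$ and
$\lambda$ be as in \ref{first example}. Through the universal homeomorphism
$h$, they give a wandering path $\alpha'$ in the source $\Delta$ of $\iota$,
together with a lift $\lambda'$ of $\alpha'|_{[0,1)}$ to $|\iota^*f^*Y|$
which has no limit. Let $Y'$ be the connected component of $f^*Y$ containing
the image of $\lambda'$. By (G1), the composition $Y'\to X'\to X$ is a
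geometric covering.

Since $X'\to X$ is \'etale and separated, $Y'\times_{X'}\Delta$ is open and
closed in $Y'\times_X\Delta$. So $\lambda'$ has no limit in
$|Y'\times_X\Delta|$ either, and $Y'\to X$ is not complete. By
\ref{elementary is complete} it is not elementary, and in particular it is
not in $\UCov_X^{\et}$.
\end{proof}

Theorem \ref{thmI} follows. Indeed, by \cite{ALY22} the pro-\'etale locally
constant sheaves are the objects of $\Cov_X^{\et}$. By \cite{ALY22,ALY23},
the categories in \eqref{chain} are the categories of discrete sets with a
continuous action of the corresponding groups in \eqref{groups}. So a
comparison map which is an isomorphism of topological groups makes the
corresponding inclusion an equivalence.

\section{The Three Inclusions Are Strict}

Choose $c_n\in K$ with $0<|c_0|<|c_1|<\cdots$ and $|c_n|\to1$. Let $q>1$ be
a power of $p$ with $|q|R<1$, and let $W\to\D$ be the covering given by
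\[x^q-x=t.\]
It is finite \'etale, since $|qx^{q-1}|\le|q|R<1$ on $W$. Let
$\omega_1,\dots,\omega_q\in K$ be the roots of $x^q-x$. They have distinct
reductions, and the discs $\{|x-\omega_i|<1\}$ give $q$ sections
$\sigma^1,\dots,\sigma^q$ over $O=\{|t|<1\}$. At $\eta$, all of them tend to
the point $y=\zeta_{0,1}$ of the $x$-line.

\begin{lem}\label{second example}
In \ref{construction}, take this $W$ and $y$, the discs
$D_n=\{|t-c_n|<|c_n|\}\subset O$, and $\sigma^i_n=\sigma^i$ for $i=1,2$.
Then the chain $Y$ belongs to $\Cov_\D^{\et}$. Every admissible cover of
$\Delta$ has a member which contains $I_n$ for all large $n$.
\end{lem}

\begin{proof}
Consider the affinoid
\[V=\{|x-\omega_i|\ge1\text{ for }i=2,\dots,q\}\subseteq W.\]
We claim that the \'etale map $V\to\D$ is surjective as a map of adic
spaces. Take a point of $\D$ with values in an algebraically closed valued
field of any rank. If $|t|\ge1$, then every solution of
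$\prod_i(x-\omega_i)=t$ lies in $V$. If $|t|<1$, then there is a solution
with $|x-\omega_1|<1$, and it lies in $V$. This proves the claim.

The preimage of $O$ in the Berkovich space of $V$ is $\sigma^1(O)$, which we
identify with $O$. Write $W\times_\D V=\Gamma\amalg\Gamma'$, where $\Gamma$
is the graph of the inclusion $V\to W$. Both parts are finite \'etale over
$V$. The pullback of $\sigma^1$ lies in $\Gamma$, and that of $\sigma^2$
lies in $\Gamma'$. Let $\Gamma_n$ and $\Gamma'_n$ be the corresponding parts
of $W_n\times_\D V$. Over $V$, the $n$-th gluing involves only $\Gamma_n$,
$\Gamma'_{n+1}$ and $Z_n\times_\D V$, and no other gluing involves any of
these.

Thus $Y_V$ is the disjoint union of $\Gamma'_0$ and of one piece for each
$n$. The $n$-th piece is finite \'etale over $V\setminus B_n$ and over
$D_n$, as in the proof of \ref{structure}\,(1), hence over $V$. So $Y_V$ is
split.

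An admissible cover of $\Delta$ is refined by a finite cover by connected
affinoids. One of these, say $U$, contains $\zeta_{0,|c_n|}$ for infinitely
many $n$, and therefore contains $\eta$. So $U$ is the complement in
$\Delta$ of finitely many open discs. None of these discs is $O$, so those
contained in $O$ all lie in $\{|t|<r\}$ for some $r<1$. It follows that
$I_n\subseteq|U|$ whenever $|c_n|\ge r$.
\end{proof}

The last example adapts the alternating chain of \cite{ALY22} to the disc.

\begin{lem}\label{third example}
In \ref{construction}, take $W=\D$. Let $D_n=\{|t-c_n|<|c_n|\}$ for even
$n$, and $D_n=\{|t-1-c_n|<|c_n|\}$ for odd $n$. Then the chain $Y$ belongs
to $\Cov_\D^{\adm}$. Every neighborhood of $\eta$ in $|\Delta|$ contains
$I_n$ for all large $n$.
\end{lem}

\begin{proof}
The affinoids $\{|t|\ge1\}$ and $\{|t-1|\ge1\}$ form an admissible cover of
$\D$. The first lies in $\Sigma_J$ with $J$ the set of odd numbers, and the
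second lies in $\Sigma_J$ with $J$ the set of even numbers. By
\ref{structure}\,(1) and (2), $Y$ is split over each of them.

A neighborhood of $\eta$ contains the complement in $|\Delta|$ of finitely
many closed discs of radius less than $1$. Since $|c_n|\to1$, each such disc
meets only finitely many $I_n$.
\end{proof}

\begin{thm}\label{strict}
Let $X$ be a connected rigid space with a nonconstant bounded function. Then
\[\UCov_X^{\oc}\subsetneq\UCov_X^{\adm}\subsetneq\UCov_X^{\et}
\subsetneq\Cov_X,\]
and none of the maps in \eqref{groups} is an isomorphism.
\end{thm}

\begin{proof}
The last inclusion is strict by \ref{main}. For the middle one, take $\iota$
and $f$ as in \ref{disc} and $Y$ as in \ref{second example}. Through $h$ we
identify $|\iota^*f^*Y|$ with the preimage of $|\Delta|$ in $|Y|$. The union
of the paths $\lambda_n$ of \ref{paths} is connected. Let $Y'$ be the
connected component of $f^*Y$ which contains its image. The class
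$\Cov^{\et}$ is stable under pullback and under passage to open and closed
subspaces, so $Y'\in\Cov_X^{\et}$.

Suppose that $Y'\in\UCov_X^{\adm}$. Since $Y'$ is connected, it lies in
$\Cov_X^{\adm}$. So $\iota^*Y'$ is split over each member of an admissible
cover of $\Delta$. As $h$ is a homeomorphism of adic spaces, it preserves
admissible covers. By \ref{second example}, there are a member $U$ of the
cover and an integer $n_0$ such that the paths $\lambda_n$, $n\ge n_0$, all
lie above $U$. Their union is connected, so it lies in a single finite
\'etale covering of $U$. But it contains the infinitely many points $y_n$,
$n\ge n_0$, above $\eta$. This is a contradiction.

The same argument with \ref{third example} in place of \ref{second example}
gives a connected object of $\Cov_X^{\adm}$ which is not in $\Cov_X^{\oc}$.
The assertion about \eqref{groups} follows as at the end of the previous
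section.
\end{proof}

\end{document}
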